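\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Toric degenerations of Gelfand-Cetlin systems\\
and polar decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
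We give an elementary proof of the theorem of Nishinou, Nohara and Ueda
that the Gelfand-Cetlin system on any flag manifold of type $A$ has a
toric degeneration. The flow is given by a formula, which lowers the
singular values of a matrix and remains valid at the singular points of
the fibers.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be real numbers and
$\scO_\lambda$ the set of Hermitian matrices with these eigenvalues.
It is a flag manifold, whose complex dimension we denote by $N$, and its
Kostant-Kirillov form $\omega_\lambda$ is K\"ahler. Two constructions
lead from $\scO_\lambda$ to the Gelfand-Cetlin polytope $\Delta_\lambda$:
\begin{itemize}
\item The non-constant eigenvalues of the upper left submatrices form a
completely integrable system with image $\Delta_\lambda$, the
\emph{Gelfand-Cetlin system} \cite{GS}.
\item The variety $\scO_\lambda$ has a flat degeneration to the toric
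variety of $\Delta_\lambda$ \cite{GL,B,KM}.
\end{itemize}
Nishinou, Nohara and Ueda proved that these constructions are compatible
in the following sense.

\begin{df}[{\cite[Definition 1.1]{NNU}}]\label{df:main}
Let $\Phi:X\to\bR^N$ be a completely integrable system on a projective
K\"ahler manifold $(X,\omega)$. Consider a flat family $f:\frakX\to B$ of
varieties over a complex manifold, a K\"ahler form $\widetilde\omega$ on
$\frakX$, a piecewise smooth path $\gamma:[0,1]\to B$, and a continuous
map $\widetilde\Phi:f^{-1}(\gamma([0,1]))\to\bR^N$. Write $\omega_t$ and
$\Phi_t$ for the restrictions to $X_t=f^{-1}(\gamma(t))$. These data,
together with a flow $\phi_t:X_{t'}\to X_{t'-t}$ over $\gamma$, are a
\emph{toric degeneration} of $\Phi$ if
\begin{itemize}
\item every $\Phi_t$ is a completely integrable system on $(X_t,\omega_t)$,
\item a K\"ahler isomorphism $X_1\cong X$ identifies $\Phi_1$ with $\Phi$,
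\item $X_0$ is toric, $\omega_0$ is torus-invariant, and $\Phi_0$ is the
moment map, and
\item the flow preserves the symplectic forms and $\widetilde\Phi$.
\end{itemize}
\end{df}

As usual, the components of an integrable system are required to be
smooth, independent and Poisson commuting on a dense open subset of the
smooth locus $X_t^\reg$. The first sentence of the next theorem is
\cite[Theorem 1.2]{NNU}.

\begin{thm}\label{th:main}
The Gelfand-Cetlin system on $(\scO_\lambda,\omega_\lambda)$ has a toric
degeneration for all real $\lambda_1\ge\dots\ge\lambda_n$.
The flow can be taken to be everywhere defined and continuous, with each
$\phi_t:X_{t'}\to X_{t'-t}$ surjective. The inverse image of
$X_{t'-t}^\reg$ is then a dense open subset of $X_{t'}^\reg$, which
$\phi_t$ maps symplectomorphically onto $X_{t'-t}^\reg$.
\end{thm}

The proof in \cite{NNU} starts from the degeneration in stages of Kogan
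and Miller \cite{KM}. It computes moment maps and Poisson brackets on
towers of $\bP^1$-bundles lying over the intermediate fibers, and then
applies the gradient-Hamiltonian flow of Ruan \cite{R}. This gives a flow
on dense open subsets; see \cite[Section 3.2]{HKo}. Harada and Kaveh
\cite{HK} extend such flows continuously when the general fiber is
smooth, which is in general false after the first stage. Singular fibers
are treated by Hoffman and Lane \cite{HL} with stratified vector fields,
and by Hilgert, Manon and Martens \cite{HMM} with the Vinberg monoid and
symplectic implosion. The latter paper recovers the Gelfand-Cetlin system
from explicit contraction maps, and is the closest to ours in aim; see
also \cite{L,CL}.

Our observation is that each stage can be cut into steps for which the
flow can simply be written down. In each step, part of a flag is encoded
by a matrix with orthogonal columns. We keep its last row, take the polar
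decomposition $UP$ of the other rows, and apply
\begin{equation}\label{eq:idea}
 UP\longmapsto U\sqrt{P^2-s}.
\end{equation}
What this removes from the Liouville form and the moment map is restored
by adding $s$ to the squared length of one block of Pl\"ucker
coordinates. Thus no vector field has to be integrated near a
singularity, and we need no resolution of the fibers, no computation of
Poisson brackets, and no theory of contraction. Apart from \cite{GS} and
standard generalities, we quote only the straightening law for minors and
two basic properties of semialgebraic maps.

The operation \eqref{eq:idea} comes from \cite{HMM}, where it describes
the gradient-Hamiltonian flow of the determinant on square matrices. The
order of the stages is that of \cite{KM}. The functions making up
$\widetilde\Phi$ are those of \cite{NNU}, and Lemma \ref{lm:fibers}\,(i)
is an affine form of their description of the end of the first stage.
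Treating all $\lambda$ at once on the cone over the flag manifold follows
\cite{GJS,HL}.

The paper is arranged as follows. Section \ref{sc:flag} describes the
cone over the flag manifold by matrices. Section \ref{sc:family}
constructs the family and the path. Section \ref{sc:flow} gives the
formula for the flow in the first stage, and Section \ref{sc:proof}
deduces Theorem \ref{th:main} by induction on $n$.

\section{Flag manifolds and the Gelfand-Cetlin system}\label{sc:flag}

Let $E_n=\bigoplus_{r=0}^n\bigwedge^r\bC^n$, with its orthonormal basis
$e_I$ indexed by $I\subset[n]=\{1,\dots,n\}$. We write
$x=\sum_IZ_Ie_I=\sum_rx_r$, where $x_r$ has degree $r$ and $Z_I$ is
alternating in its indices. A map $x\mapsto\sum c_rx_r$ with
$c_r\in\bC^\times$ is called a \emph{scaling}, and a \emph{rotation} if
all $|c_r|=1$. For $1\le j\le m\le n$, put
\[
 \mu^{(m)}(x)=\Bigl(\sum_JZ_{iJ}\overline Z_{i'J}\Bigr)_{1\le i,i'\le m},
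 \qquad
 \nu^{(m)}_j(x)=\sum_{|I\cap[m]|\ge j}|Z_I|^2 .
\]
Let $\nu^{(m)}=(\nu^{(m)}_1,\dots,\nu^{(m)}_m)$, and let $\lambda^{(m)}$
be the non-increasing list of eigenvalues of $\mu^{(m)}$. These functions
are continuous and invariant under rotations. For a variable vector or
matrix $v$, we use the Liouville form
\[
 \theta(v)=\im\tr(v^*dv).
\]
Note that $\theta(\rho v)=\rho^2\theta(v)$ for any real function $\rho$.

Let $F_j$ be the set of sums $x_1+\dots+x_j$ with $x_r\in\bigwedge^rV_r$
for some flag $V_1\subset\dots\subset V_j\subset\bC^n$, $\dim V_r=r$. It
is closed, because flags form a compact space. Let $\scM_j$ be the set of
$n\times j$ matrices $M$ such that
\[
 M^*M=\ell=\diag(\ell_1,\dots,\ell_j)
 \quad\text{for some}\quad \ell_1\ge\dots\ge\ell_j\ge\ell_{j+1}:=0 .
\]
Write $M=K\sqrt\ell$, where $K$ has orthonormal columns $k_1,\dots,k_j$,
and set
\[
 w(M)=\sum_{r=1}^j\sqrt{\ell_r-\ell_{r+1}}\;k_1\wedge\dots\wedge k_r .
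\]
The columns of $K$ which are not determined by $M$ do not contribute, and
$w:\scM_j\to F_j$ is a continuous surjection.

\begin{lem}\label{lm:w}
\textup{(i)} We have $\theta(w(M))=\theta(M)$ and $\mu^{(n)}(w(M))=MM^*$.

\textup{(ii)} If $v\in U(j)$ commutes with $\ell$, then $w(Mv)_r$ is
$w(M)_r$ times the upper left $r\times r$ minor of $v$. If $\ell_j>0$ and
$w(M')$ is a rotation of $w(M)$, then $M'=Mv$ for such a $v$.
\end{lem}

\begin{proof}
The values of $\theta$ and $\mu^{(n)}$ on $k_1\wedge\dots\wedge k_r$ are
$\sum_{a\le r}\theta(k_a)$ and $\sum_{a\le r}k_ak_a^*$. Summing with
weights $\ell_r-\ell_{r+1}$ gives (i). The first claim in (ii) holds
since $v$ is block diagonal. In the second, $M'$ has the same $\ell$ as
$M$, and $M'M'^*=MM^*$ by (i). So we can take $v=\ell^{-1}M^*M'$.
\end{proof}

Adding a constant to all $\lambda_i$ only translates the Gelfand-Cetlin
system, so we assume $\lambda_n=0$. Put
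$S=\{r\in[n-1]\mid\lambda_r>\lambda_{r+1}\}$ and
\[
 \Sigma=\{x\in E_n\mid |x_r|^2=\lambda_r-\lambda_{r+1}\text{ for }r\in S,
 \ x_r=0\text{ for }r\notin S\}.
\]
The quotient of $\Sigma$ by rotations is
$\bP=\prod_{r\in S}\bP(\bigwedge^r\bC^n)$, and $d\theta/2\pi$ descends to
the K\"ahler form
$\omega=\sum_{r\in S}(\lambda_r-\lambda_{r+1})\omega_{\mathrm{FS},r}$.
The image of $F_n\cap\Sigma$ in $\bP$ is the flag manifold in its
Pl\"ucker embedding. By Lemma \ref{lm:w}, $\mu^{(n)}$ induces its
standard K\"ahler identification with $(\scO_\lambda,\omega_\lambda)$.
The Gelfand-Cetlin system consists of the $N$ entries of
$(\lambda^{(n-1)},\dots,\lambda^{(1)})$ which are not constant there.

\section{Degeneration of flag manifolds in steps}\label{sc:family}

We use the Gr\"obner degeneration of \cite{GL,KM} with more parameters;
compare \cite[Chapter 14]{MS} and \cite{M}. Let $B$ be the affine space
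with coordinates $\bt=(t_{mj})_{1\le j\le m<n}$. For an $n\times n$
matrix $z$ and $I=\{i_1<\dots<i_r\}$, define
\begin{gather*}
 q_I(z,\bt)=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,
 z_{i_1\sigma(1)}\cdots z_{i_r\sigma(r)}
 \prod_{m,j}t_{mj}^{\,d_{mj}(I,\sigma)},\\
 d_{mj}(I,\sigma)=\#\{a\mid i_a\le m,\ \sigma(a)>j\}
 -\#\{a\mid i_a\le m,\ a>j\}.
\end{gather*}
The exponents vanish for $\sigma=\mathrm{id}$, and they are non-negative
because $\{a\mid i_a\le m\}$ is an initial segment. Up to a Laurent
monomial in $\bt$, the polynomial $q_I$ is the minor with rows $I$ and
columns $[r]$ of the matrix
\begin{equation}\label{eq:matrix}
 \Bigl(z_{ia}\prod_{m\ge i,\ j<a}t_{mj}\Bigr)_{i,a}.
\end{equation}
Put $Q_r=\sum_{|I|=r}q_Ie_I$, so that $Q_0=1$. Let $C(\bt)\subset E_n$ be
the closure of the set of all $\sum_rc_rQ_r(z,\bt)$, where $z$ and the
$c_r\in\bC$ vary. Let $X(\bt)$ be the image of $C(\bt)\cap\Sigma$ in
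$\bP$. Thus $X(1,\dots,1)$ is the flag manifold.

\begin{prop}\label{pr:flat}
The $X(\bt)$ are the fibers of a closed subvariety
$\frakX\subset\bP\times B$ which is flat over $B$ with reduced and
irreducible fibers. The fiber $X(0)$ is a toric variety, on which
$\omega$ is invariant with moment map $(\nu^{(n-1)},\dots,\nu^{(1)})$.
\end{prop}

\begin{proof}
Call $q_{I_1}\cdots q_{I_d}$ \emph{standard} if $I_1,\dots,I_d$ are the
columns of a semistandard tableau. In the lexicographic order with
$z_{11}>z_{12}>\dots>z_{nn}$, its leading term is the product of the
diagonal terms. This term has coefficient $1$ and records the entries in
each row of the tableau. Hence the standard products have distinct
leading monomials, and are linearly independent for every value of $\bt$.

The straightening law \cite[Section 8.1]{F} says that, at
$\bt=(1,\dots,1)$, any product of the $q_I$ is a linear combination of
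standard products with the same column sizes. Applied to
\eqref{eq:matrix}, it gives such an expression for variable $\bt$, with
Laurent polynomials as coefficients. These are in fact polynomials.
Otherwise, take the largest leading monomial among the standard products
with non-polynomial coefficient; its coefficient in the given product
would not be a polynomial.

Therefore the algebra
$R=\bC[\bt][\,c_{|I|}q_I\mid |I|\in S\,]\subset\bC[\bt,z,c]$ is free over
$\bC[\bt]$, and each of its fibers embeds in $\bC[z,c]$. The fiber at
$\bt$ is thus the coordinate ring of the closure of
$\{\sum_{r\in S}c_rQ_r\}$, which equals
$C(\bt)\cap\bigoplus_{r\in S}\bigwedge^r\bC^n$, as one sees by projecting
to these degrees. We take for $\frakX$ the multiple Proj of $R$.

At $\bt=0$ we have $q_I=z_{i_11}\cdots z_{i_rr}$. Indeed, if $j$ is the
first index moved by $\sigma$, then $d_{i_jj}(I,\sigma)=1$. The function
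$\nu^{(m)}_j$ generates the circle acting with weight one on the $Z_I$
with $|I\cap[m]|\ge j$ and trivially on the others. On the monomials
$q_I$, this amounts to rescaling $z_{1j},\dots,z_{mj}$. Since rescaling a
whole column of $z$ does not move the point of $\bP$, the complexified
torus has a dense orbit in $X(0)$. Finally, the weight of a standard
product is the Gelfand-Cetlin pattern of its tableau. So the fiber of $R$
at $0$ is the ring of the semigroup of all integral patterns whose top
row ends in $0$ and drops only at places in $S$. This semigroup is
saturated, and $X(0)$ is the normal toric variety of $\Delta_\lambda$.
\end{proof}

The path $\gamma$ is traced from $\gamma(1)=(1,\dots,1)$ to $\gamma(0)=0$
by lowering the coordinates from $1$ to $0$ one at a time, in the order
\[
 t_{n-1,n-1},\dots,t_{n-1,1};\quad t_{n-2,n-2},\dots,t_{n-2,1};
 \quad\dots;\quad t_{11}.
\]
Each segment is a \emph{step}, and the steps lowering
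$t_{mm},\dots,t_{m1}$ form \emph{stage $m$}. Thus stage $n-1$ comes
first. Within a step, $\tau\in[0,1]$ denotes the moving coordinate and
$C_\tau$ the corresponding cone.

Write $t_j=t_{n-1,j}$, and let $\bt'$ be the list of the other
coordinates. A prime on $C$ or $Q$ refers to the same construction for
$n-1$.

\begin{lem}\label{lm:fibers}
\textup{(i)} If $t_1=\dots=t_{n-1}=0$, then
\[
 C(\bt)=\Bigl\{\sum_{r=0}^{n-1}y_r\wedge f_r\Bigm|
 y\in C'(\bt'),\ f_r\in\bC\oplus\bC e_n,\ |f_r|=1\Bigr\}.
\]

\textup{(ii)} Consider the step with $\tau=t_{j-1}$, where $2\le j\le n$.
Let $p(x)$ be the component of $x$ in $\bigwedge^j\bC^{n-1}$, and put
$a_\tau x=x+(\tau^{-1}-1)p(x)$. Then $C_\tau=a_\tau C_1$ for $\tau>0$,
and $C_1$ is invariant under scalings and $GL(n-1,\bC)$. For $x\in C_1$,
we have $x_1+\dots+x_j\in F_j$, and there is a $j$-plane
$W\subset\bC^{n-1}$ such that $p(x)\in\bigwedge^jW$ and
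$x_r\in(\bigwedge^jW)\wedge E_n$ for all $r>j$.
\end{lem}

\begin{proof}
For $|I|=r$, the exponent $d_{n-1,k}(I,\sigma)$ is $1$ if $n\in I$ and
$\sigma(r)\le k<r$, and is $0$ otherwise. In case (i) this gives
\[
 \sum_{r=0}^nc_rQ_r=\sum_{r=0}^{n-1}Q'_r\wedge(c_r+c_{r+1}z_{n,r+1}e_n),
\]
and the claim follows by taking closures.

In case (ii), write the $a$-th column of $z$ as $z_a=v_a+z_{na}e_n$ with
$v_a\in\bC^{n-1}$. Since $\bt'=(1,\dots,1)$, we have
$Q_r=\bigwedge_{a=1}^r(v_a+t_a\cdots t_{r-1}z_{na}e_n)$. Here $t_k=1$ for
$k<j-1$ and $t_k=0$ for $k\ge j$. After substituting $\tau z_{nj}$ for
$z_{nj}$, this reads
\[
 Q_r=\begin{cases}
 z_1\wedge\dots\wedge z_r,& r<j,\\
 \tau\,a_\tau(z_1\wedge\dots\wedge z_j),& r=j,\\
 v_1\wedge\dots\wedge v_{r-1}\wedge z_r,& r>j.
 \end{cases}
\]
All the assertions follow, with $W$ a $j$-plane containing
$v_1,\dots,v_j$. The existence of $W$ passes to the closure by
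compactness of the Grassmannian.
\end{proof}

\section{Polar decompositions and the flow}\label{sc:flow}

We use two facts on semialgebraic maps \cite{BCR,D}. A semialgebraic
surjection has a semialgebraic section, not necessarily continuous. A
semialgebraic map on a smooth semialgebraic manifold is smooth
\emph{generically}, that is, off a closed semialgebraic subset of smaller
dimension. So if $x$ depends semialgebraically on some real variables,
then auxiliary data such as $M$ and $K$ can be chosen in the same way,
and can be differentiated generically.

\begin{df}
A \emph{transport} for a step is a continuous semialgebraic map
$C_1\times[0,1]\to E_n$, $(x,\tau)\mapsto\psi_\tau(x)$, with
$\psi_1=\mathrm{id}$ and the following properties.
\begin{itemize}
\item[(T1)] For $\tau>0$, the map $\psi_\tau$ is a bijection
$C_1\to C_\tau$, and for each $x$ there is a degree-preserving linear
automorphism $g$ of $E_n$ with $gC_1=C_\tau$ and $gx=\psi_\tau(x)$.
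\item[(T2)] $\psi_\tau$ commutes with rotations and preserves each $|x_r|$.
\item[(T3)] $\theta(\psi_\tau(x))=\theta(x)$ generically, whenever $x$
and $\tau$ are semialgebraic functions of some real variables.
\end{itemize}
\end{df}

The next proposition is the heart of the proof.

\begin{prop}\label{pr:step}
Every step of stage $n-1$ has a transport which preserves $\mu^{(n-1)}$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lm:fibers}\,(ii). If $j=n$, then $p=0$
and the identity is a transport. Let $j<n$. For $x\in C_1$, write
\[
 x_1+\dots+x_j=w(M),\qquad M=\begin{pmatrix}UP\\ b\end{pmatrix}\in\scM_j,
\]
where $b$ is the last row, $U^*U=1_j$, and $P$ is positive semidefinite.
Let $u$ be the exterior product of the columns of $U$, a unit vector. Let
$\alpha$ be the least eigenvalue of $P^2=\ell-b^*b$. Then
$0\le\alpha\le\ell_j$, and $\alpha=0$ exactly when $p(x)=0$. For
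$s\le\alpha$, put
\[
 M_s=\begin{pmatrix}U\sqrt{P^2-s}\\ b\end{pmatrix},\qquad
 x(s)=x-w(M)+w(M_s).
\]
This makes sense because $M_s^*M_s=\ell-s$. We have $p(x(s))=\rho(s)u$
for a continuous function $\rho\ge0$ with $\rho(\alpha)=0$. Define
\begin{equation}\label{eq:psi}
 \psi_\tau(x)=x(s)+\Bigl(\sqrt{\rho(s)^2+s}-\rho(s)\Bigr)u,
\end{equation}
where $s\in[0,\alpha]$ is the solution of
\begin{equation}\label{eq:s}
 \tau^2s=(1-\tau^2)\rho(s)^2 .
\end{equation}

\emph{The map is well defined and continuous.}
If $\alpha=0$, then $s=0$ and $\psi_\tau(x)=x$. Let $\alpha>0$. For
$s<\alpha$,
\[
 \rho(s)^2=\frac{\det(\ell-s-b^*b)}{\prod_{i<j}(\ell_i-s)}
 =(\ell_j-s)\Bigl(1-\sum_{i=1}^j\frac{|b_i|^2}{\ell_i-s}\Bigr)
\]
is positive and strictly decreasing. Hence \eqref{eq:s} has exactly one
solution in $[0,\alpha]$. It is $0$ for $\tau=1$, and less than $\alpha$
for $\tau>0$. The matrix $U$ is now determined by $M$. Replacing $M$ by
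$Mv$ as in Lemma \ref{lm:w}\,(ii) replaces $M_s$ by $M_sv$ and $u$ by
$(\det v)u$. By that lemma, $x(s)$ and $\psi_\tau(x)$ are independent of
the choice of $M$, and commute with rotations.

For all $x$, the data $K,\ell,U,P,b,s$ are bounded in terms of $|x|$ and
subject to closed semialgebraic conditions, and \eqref{eq:psi} is
continuous in $x$ and these data. So $\psi$ is locally bounded with a
closed semialgebraic graph. It is therefore continuous.

\emph{Conservation laws.}
For a Hermitian matrix $H$, the form $\tr(H\,dH)$ is real, so that
$\theta(UH)=\im\tr(H^2U^*dU)$. Also $\theta(u)=\im\tr(U^*dU)$. Take $H=P$
and $H=\sqrt{P^2-s}$, and use Lemma \ref{lm:w}\,(i). Even when $s$
varies, we find that passing from $x$ to $x(s)$ lowers
\[
 \theta,\quad\mu^{(n-1)},\quad|x_j|^2
 \qquad\text{by}\qquad
 s\,\theta(u),\quad s\,UU^*,\quad s
\]
respectively, and leaves the other $|x_r|$ unchanged. On the other hand,
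the component $\rho u$ contributes the summands $\rho^2\theta(u)$,
$\rho^2UU^*$ and $\rho^2$ to these three quantities, and \eqref{eq:psi}
raises $\rho^2$ by $s$. The changes cancel. This proves (T2), (T3) and
the invariance of $\mu^{(n-1)}$.

\emph{Property} (T1).
Let $\tau>0$. Points with $p(x)=0$ are fixed by both $\psi_\tau$ and
$a_\tau$. If $p(x)\ne0$, then \eqref{eq:s} gives
$\psi_\tau(x)=a_\tau x(s)$. For any $s<\alpha$, we have $M_s=hM$ with
\[
 h=1+U\bigl(\sqrt{1-sP^{-2}}-1\bigr)U^*\in GL(n-1,\bC)\subset GL(n,\bC).
\]
Thus $x(s)_r$ is a positive multiple of $hx_r$ for $r\le j$. The plane
$W$ is the image of $U$, so $h$ preserves $W$ and is the identity on
$\bC^n/W$. Hence $hx_r=(\det h)x_r$ for $r>j$. It follows that $x(s)$ is
a scaling of $hx$ and lies in $C_1$. The composite of $h$, this scaling
and $a_\tau$ is the required $g$.

Finally, let $y\in C_1$ with $p(y)\ne0$. The equation
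$\psi_\tau(x)=a_\tau y$ means that $x(s)=y$ with
$s=(\tau^{-2}-1)|p(y)|^2<\alpha$. Since $(M_s)_{-s}=M$, its unique
solution is $x=y(-s)$.
\end{proof}

\begin{expl}
For $n=3$ and $j=2$, the cone $C_\tau$ is the quadric
\[
 Z_1Z_{23}-Z_2Z_{13}+\tau Z_3Z_{12}=0 .
\]
Let $\lambda_1>\lambda_2>\lambda_3=0$. On the Lagrangian three-sphere
$\{\lambda^{(2)}=(\lambda_2,\lambda_2)\}$ we have $P^2=\lambda_21_2$ and
$b=(b_1,0)$. At $\tau=0$ the upper block of $M_s$ vanishes, and
$\psi_0(x)=b_1e_3+\sqrt{\lambda_2}\,(\det U)\,e_1\wedge e_2$. So the
sphere collapses to the singular point $([e_3],[e_1\wedge e_2])$, as
found in \cite{NNU}.
\end{expl}

\section{Toric degeneration of Gelfand-Cetlin systems}\label{sc:proof}

For $0\le m<n$, put
\[
 \Phi^{[m]}=(\nu^{(n-1)},\dots,\nu^{(m+1)},
 \lambda^{(m)},\dots,\lambda^{(1)}).
\]

\begin{prop}\label{pr:all}
Every step of stage $m$ has a transport which preserves $\Phi^{[m]}$.
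On the cone at the end of stage $m$, we have $\Phi^{[m]}=\Phi^{[m-1]}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being empty. For
$x=\sum y_r\wedge f_r$ with $y\in E_{n-1}$ and unit vectors
$f_r\in\bC\oplus\bC e_n$, the definitions give
\begin{equation}\label{eq:join}
\begin{gathered}
 \mu^{(k)}(x)=\mu^{(k)}(y),\qquad \nu^{(k)}(x)=\nu^{(k)}(y)\qquad(k<n),\\
 \nu^{(n-1)}_i(x)=\sum_{r\ge i}|y_r|^2,\qquad
 \theta(x)=\theta(y)+\sum_r|y_r|^2\theta(f_r).
\end{gathered}
\end{equation}

For $m=n-1$, the transports are given by Proposition \ref{pr:step}. At
the end of this stage, Lemma \ref{lm:fibers}\,(i) applies with
$\bt'=(1,\dots,1)$. So $y-y_0=w(M)$ for a square matrix $M$ of size
$n-1$. The eigenvalues of $\mu^{(n-1)}(x)=MM^*$ are
$\ell_i=\sum_{r\ge i}|y_r|^2$. Thus $\lambda^{(n-1)}=\nu^{(n-1)}$ there.

For $m<n-1$, let $\psi'$ be the transport for the same step in $E_{n-1}$.
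Using Lemma \ref{lm:fibers}\,(i), set
\[
 \psi_\tau\Bigl(\sum_ry_r\wedge f_r\Bigr)=\sum_r\psi'_\tau(y)_r\wedge f_r .
\]
The only freedom in $(y,f)$ is to rotate $y$ while multiplying the $f_r$
by the inverse phases, and to change $f_r$ when $y_r=0$. So $\psi$ is
well defined by (T2) for $\psi'$. It is locally bounded with a closed
semialgebraic graph, hence continuous. For (T1), we extend
$(\psi'_\tau)^{-1}$ by the same formula, and extend $g$ to
$E_n=E_{n-1}\otimes(\bC\oplus\bC e_n)$ as $g\otimes1$. Property (T2)
holds since a rotation of $x$ can be absorbed in the $f_r$, and since the
$|x_r|$ depend only on the $|y_r|$ and the $f_r$. Property (T3) and both
assertions about $\Phi^{[m]}$ follow from \eqref{eq:join} and the
induction hypothesis.
\end{proof}

It remains to pass to $\bP$, and to see that the generic identity (T3)
gives symplectomorphisms of the smooth loci. Fix a step, with fibers
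$Y_\tau\subset\bP$. By (T2), a transport induces maps
$\psi_\tau:Y_1\to\bP$. They are bijections onto $Y_\tau$ for $\tau>0$,
and $\psi_0(Y_1)\subset Y_0$ because $\frakX$ is closed.

\begin{lem}\label{lm:smooth}
For $\tau>0$, the map $\psi_\tau$ restricts to a symplectomorphism
$Y_1^\reg\to Y_\tau^\reg$. The map $\psi_0:Y_1\to Y_0$ is surjective, and
$\psi_0^{-1}(Y_0^\reg)$ is a dense open subset of $Y_1^\reg$ which is
mapped symplectomorphically onto $Y_0^\reg$.
\end{lem}

\begin{proof}
By Proposition \ref{pr:flat}, the set
$\frakY=\{(y,\tau)\mid y\in Y_\tau^\reg\}$ is open in the family over the
step, and $\tau:\frakY\to[0,1]$ is a submersion. The kernel of the closed
form $\omega$ on $\frakY$ is spanned by a smooth vector field $V$ with
$d\tau(V)=1$. The local flow of $V$ preserves $\omega$.

By (T1), for $\tau>0$ the point $\psi_\tau(x)$ is smooth if and only if
$x$ is. So $\Psi(x,\tau)=(\psi_\tau(x),\tau)$ maps $Y_1^\reg\times(0,1]$
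to $\frakY$. Apply (T3) to a semialgebraic section of $\Sigma\to\bP$ and
differentiate. This shows that $\Psi^*\omega$ is generically the
pull-back of $\omega$ from $Y_1^\reg$. Hence, generically, $\Psi$ is a
local diffeomorphism taking $\partial/\partial\tau$ to $V$. For a dense
set of $x$, the exceptional set meets $\{x\}\times(0,1]$ in finitely many
points, so the continuous curve $\Psi(x,\cdot)$ is an integral curve of
$V$. By continuity the same holds for all $x\in Y_1^\reg$. This proves
the first assertion.

Each point of $Y_0^\reg$ is the end of a unique integral curve of $V$,
which is $\Psi(x,\cdot)$ for a unique $x\in Y_1^\reg$. Conversely, if
$\psi_0(x)$ is smooth, then so is $x$, since $\frakY$ is open. Thus
$\psi_0^{-1}(Y_0^\reg)\to Y_0^\reg$ is a bijection given by the flow of
$V$, and is a symplectomorphism. The compact set $\psi_0(Y_1)$ contains
$Y_0^\reg$, so it equals $Y_0$. Finally, (T3) with $\tau=0$ shows that
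$\psi_0$ is generically an immersion. It therefore maps no non-empty open
set into the singular locus of $Y_0$, which has smaller dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\frakX$ and $\gamma$ from Section \ref{sc:family}, and let
$\widetilde\omega$ be the restriction of the sum of $\omega$ and the
standard K\"ahler form of $B$. Over stage $m$, let $\widetilde\Phi$
consist of the $N$ entries of $\Phi^{[m]}$ in the positions of the
non-constant Gelfand-Cetlin functions. By Proposition \ref{pr:all}, these
definitions agree where two stages meet, so $\widetilde\Phi$ is
continuous.

Within a step, define the flow from $Y_\sigma$ to $Y_\tau$, for
$\sigma\ge\tau$, by $\psi_\sigma(x)\mapsto\psi_\tau(x)$. This is well
defined, since $\psi_\sigma$ is surjective, and is injective unless
$\sigma=\tau=0$. It is jointly continuous in the point, $\sigma$ and
$\tau$, since its graph is compact. Composing over successive steps gives
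$\phi_t$. It preserves $\widetilde\Phi$ by Proposition \ref{pr:all}, and
has the other properties stated in the theorem by Lemma \ref{lm:smooth}.

By Section \ref{sc:flag}, $(X_1,\omega_1,\Phi_1)$ is the Gelfand-Cetlin
system. Each $\Phi_t$ corresponds to $\Phi_1$ under a symplectomorphism
of dense open subsets, and is therefore completely integrable. The
omitted entries of $\Phi^{[0]}=(\nu^{(n-1)},\dots,\nu^{(1)})$ are
constant on $X_0=\phi_1(X_1)$, so their circles act trivially. By
Proposition \ref{pr:flat}, $\Phi_0$ is the moment map of the toric
variety $X_0$.
\end{proof}

\begin{rem}
The field $-V$ is the gradient-Hamiltonian vector field of \cite{R} for
the step in question. So \eqref{eq:psi} integrates the
gradient-Hamiltonian flow along $\gamma$, and extends it over the
singular points.
\end{rem}

\end{document}
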